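\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{hyp}[defn]{Hypothesis}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
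\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\title[Non-local Wentzell--Robin boundary conditions]{A supersolution approach to\\ non-local Wentzell--Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the main results of Kunze, Mui and Plo\ss\ on elliptic operators with non-local Wentzell--Robin boundary conditions on Lipschitz domains: generation of semigroups on $L^2$ and on continuous functions, and the characterization of positive and (sub-)Markovian semigroups. The estimates in the supremum norm come from a single supersolution close to the constant function. This replaces both the $L^\infty$-contractivity criterion and the perturbation theory for weak$^*$-semigroups in the original proof. It also shows that generation on continuous functions holds when all coefficients are merely bounded and measurable.
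\end{abstract}

\maketitle

\section{Introduction}

Consider the heat equation on a bounded Lipschitz domain $\Omega\subset\R^d$, together with the following condition on $\Gamma=\partial\Omega$:
\begin{equation}\label{eq.bc}
\Delta u(z)+\partial_\nu u(z)=\int_\Omega b_{21}(z,x)u(x)\dd x+\int_\Gamma b_{22}(z,w)u(w)\dd\sigma(w).
\end{equation}
This is the model case of a non-local Wentzell--Robin boundary condition. The term $\Delta u$ gives the boundary a dynamics of its own, and the integrals couple a boundary point to distant parts of $\Ob$. Below, $\Delta$ is replaced by an operator in divergence form, and the integrals by a bounded operator $\calB$ on $L^2(\Omega)\times L^2(\Gamma)$.

Conditions of this kind originate in Feller's work on diffusion processes \cite{Feller}. For the local problem on spaces of continuous functions we mention \cite{AMPR,AS} and, above all, Nittka's article \cite{Nittka}, which allows Lipschitz domains and a measurable principal part. Non-local Robin conditions are treated in \cite{AKK,GM,Schwerdt}.

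The general problem was solved by Kunze, Mui and Plo\ss\ \cite{KMP}; our references are to the first arXiv version of their article. Its main results are generation on $L^2$ (Theorem~3.3), a characterization of positivity and (sub-)Markovianity (Theorem~4.4), and the existence of a strong Feller semigroup that is strongly continuous on $C(\Ob)$ (Theorem~5.3). The last is the hardest. Its proof starts from three results of \cite{Nittka} on the local problem: H\"older regularity, quasi-contractivity on $L^\infty$, and density of the domain in $C(\Ob)$. Quasi-contractivity requires one of the first order coefficients, called $c$ below, to be Lipschitz continuous. The operator $\calB$ is then added by means of a perturbation theory for weak$^*$-semigroups and strong Feller semigroups, developed in an appendix.\smallskip

Our aim is a simpler proof of these three results, which appear here as Theorems~\ref{t.generate}, \ref{t.positive} and~\ref{t.continuous}. We use no result from \cite{KMP} or \cite{Nittka}. Apart from textbook facts on Sobolev spaces and semigroups, we need only the Riesz--Thorin theorem and the interior De Giorgi--Nash theorem.

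The main point is to prove density of the domain \emph{first}. The domain of the local operator then contains a function $h$ with $\frac12\le h\le\frac32$ whose image is bounded. Such a function is automatically a supersolution of the shifted equation, and comparison with $h$ bounds the semigroup on $L^\infty$, with or without $\calB$. Strong continuity on $C(\Ob)$ follows from the same density statement. All integrals and series are taken in $L^2$, so no perturbation theory on $L^\infty$ is needed. Neither is the Lipschitz condition on $c$, so Theorem~\ref{t.continuous} is stronger than \cite[Theorem~5.3]{KMP}. The same comparison with $h=\one$ characterizes (sub-)Markovianity, where \cite{KMP} uses a Beurling--Deny criterion, an auxiliary Markovian semigroup and a domination theorem. As an application, we recover the general eventual positivity theorem of \cite{KMP} in Theorem~\ref{t.eventual}. We do not revisit the asymptotics of positive semigroups or the one-dimensional example of that article.\smallskip

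Several ingredients are borrowed. The reflection in Lemma~\ref{l.regular} is classical, see \cite{Troianiello,Nittka}, and the approximation in Lemma~\ref{l.dense} is in essence Nittka's. Proposition~\ref{p.smooth} is a streamlined form of the bootstrap in \cite{Nittka,KMP}, and positivity is characterized by the usual Beurling--Deny argument \cite[Chapter~2]{Ouhabaz}. Choosing an order unit in a dense domain is the idea behind the Arendt--Chernoff--Kato theorem \cite{ACK}. For non-local Robin conditions, Schwerdt \cite{Schwerdt} obtains $L^\infty$-bounds by comparison with an eigenfunction that is bounded above and below. Arora and Mui \cite{AM} estimate the Dyson--Phillips series in a stronger norm, as we do in Lemma~\ref{l.bound}.

\section{The Neumann problem}

We make the following assumptions on the domain and the coefficients.

\begin{hyp}\label{h.coeff}
The set $\Omega\subset\R^d$ is open and bounded, with Lipschitz boundary $\Gamma$. The coefficients $a\in L^\infty(\Omega;\R^{d\times d})$ and $b,c\in L^\infty(\Omega;\R^d)$ are given, and for some $\eta>0$ we have $a(x)\xi\cdot\xi\ge\eta|\xi|^2$ for all $\xi\in\R^d$ and almost all $x\in\Omega$.
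\end{hyp}

Let $\mu$ be the sum of Lebesgue measure on $\Omega$ and surface measure $\sigma$ on $\Gamma$. We work with the complex spaces
\[
L^p\coloneqq L^p(\Ob,\mu)=L^p(\Omega)\times L^p(\Gamma),\qquad \calH\coloneqq L^2,
\]
and write $\|\cdot\|_p$ for the norm of $L^p$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $\calH$. Since $\mu$ has full support, $C(\Ob)$ is a closed subspace of $L^\infty$; it is denoted by $\mathcal{C}$ in \cite{KMP}. Extending each function to $\Gamma$ by its trace, we regard $V\coloneqq H^1(\Omega)$ as a subspace of $\calH$.

We use the following standard facts, see \cite[Chapter~2]{Necas} and \cite[Chapter~7]{GT}. The embedding $V\hookrightarrow\calH$ is compact. Moreover, $V\hookrightarrow L^{2d/(d-1)}$ if $d\ge2$, and $V\hookrightarrow C(\Ob)$ if $d=1$. The trace of a function in $H^1(\Omega)\cap C(\Ob)$ is its restriction to $\Gamma$. For real $u\in V$, the positive and negative parts $u^\pm$, formed in $\calH$, belong to $V$, and $\nabla u^\pm=\pm\one_{\{\pm u>0\}}\nabla u$.

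The differential operator $Lu=-\Div(a\nabla u+cu)+b\cdot\nabla u$ corresponds to the form
\[
\frq[u,v]\coloneqq\int_\Omega(a\nabla u+cu)\cdot\nabla\bar v+(b\cdot\nabla u)\bar v\dd x\qquad(u,v\in V).
\]
It is bounded on $V\times V$, and by Young's inequality we can fix $\omega>0$ with
\begin{equation}\label{eq.garding}
\Re\frq[u,u]+\omega\int_\Omega|u|^2\dd x\ge\frac\eta2\|u\|_V^2\qquad(u\in V).
\end{equation}
For $f\in\calH$ and $F\in L^2(\Omega)^d$, the Lax--Milgram lemma yields a unique $u\in V$ with
\begin{equation}\label{eq.neumann}
\frq[u,v]+\omega\int_\Omega u\bar v\dd x=\int_{\Ob}f\bar v\dd\mu+\int_\Omega F\cdot\nabla\bar v\dd x\qquad(v\in V).
\end{equation}
We write $u=K(f,F)$ and abbreviate $Kf\coloneqq K(f,0)$. The operator $K$ is bounded with values in $V$, and it commutes with complex conjugation.

The De Giorgi--Nash theorem \cite[Theorem~8.24]{GT} will be used in the following form. \emph{Let $U\subset\R^d$ be open and bounded, $d\ge2$, and let $a,b,c$ be bounded, real coefficients on $U$ with $a$ uniformly elliptic. If $f$ and $F$ are real and $p$-integrable on $U$ for some $p>d$, then every real weak solution $w\in H^1(U)$ of $Lw+\omega w=f-\Div F$ is continuous in $U$.}

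\begin{lem}\label{l.regular}
The operator $K$ is bounded from $L^{2d}\times L^{2d}(\Omega)^d$ to $C(\Ob)$.
\end{lem}

\begin{proof}
For $d=1$ this follows from $V\hookrightarrow C(\Ob)$, so let $d\ge2$. By the closed graph theorem, it suffices to show that $u=K(f,F)$ has a continuous representative on $\Ob$, and we may take the data to be real. The De Giorgi--Nash theorem gives continuity in $\Omega$.

Let $z\in\Gamma$. In suitable Cartesian coordinates there are a Lipschitz function $\psi$ and a cylinder $Q=D\times(-r,r)$ such that the bi-Lipschitz map $\Phi(y,s)=(y,\psi(y)+s)$ sends $Q$ onto a neighborhood of $z$, the upper half $Q_+$ onto $\Phi(Q)\cap\Omega$, and $D\times\{0\}$ onto $\Phi(Q)\cap\Gamma$. Put $w=u\circ\Phi\in H^1(Q_+)$. For real $\varphi\in C_c^\infty(Q)$, we insert $v=\varphi\circ\Phi^{-1}$, extended by zero, in \eqref{eq.neumann}. As $\det\Phi'=1$, a change of variables gives
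\begin{equation}\label{eq.flat}
\int_{Q_+}(\tilde a\nabla w+\tilde cw-\tilde F)\cdot\nabla\varphi+(\tilde b\cdot\nabla w+\omega w-\tilde f)\varphi=\int_Dg(y)\varphi(y,0)\dd y.
\end{equation}
Here $\tilde a,\tilde b,\tilde c$ are bounded, $\tilde a$ is uniformly elliptic, and $\tilde f,\tilde F,g$ are $2d$-integrable. The right-hand side equals $-\int_{Q_+}g(y)\partial_s\varphi(y,s)\dd y\dd s$. After replacing $\tilde F$ by $\tilde F-ge_d$, we may therefore assume that it is zero.

Let $J(y,s)=(y,-s)$. We extend $w$ and $\tilde f$ evenly to $Q$, the matrix by $\tilde a(x)=J\tilde a(Jx)J$, and each of the vector fields $G=\tilde b,\tilde c,\tilde F$ by $G(x)=JG(Jx)$. Then $w\in H^1(Q)$. The integral on the left of \eqref{eq.flat}, taken over the lower half of $Q$, equals the integral over $Q_+$ with $\varphi\circ J$ in place of $\varphi$, so it vanishes as well. Thus $w$ is a weak solution in all of $Q$, and it is continuous by the De Giorgi--Nash theorem. Hence $u$ is continuous up to $\Gamma$ near $z$.
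\end{proof}

\begin{lem}\label{l.dense}
The space $K(L^\infty)$ is dense in $C(\Ob)$.
\end{lem}

\begin{proof}
Let $\varphi$ be a polynomial. Then $\varphi=K(f,F)$ for the bounded functions
\[
f=\one_\Omega(b\cdot\nabla\varphi+\omega\varphi),\qquad F=a\nabla\varphi+c\varphi.
\]
Choose $F_n\in C_c^\infty(\Omega)^d$ with $F_n\to F$ in $L^{2d}(\Omega)^d$. By Lemma~\ref{l.regular}, $K(f,F_n)\to\varphi$ uniformly. Integration by parts shows that $K(f,F_n)=K(f-\Div F_n)\in K(L^\infty)$. As the polynomials are dense in $C(\Ob)$, the claim follows.
\end{proof}

\section{The form and its semigroup}

We now add the non-local terms.

\begin{hyp}\label{h.main}
Hypothesis~\ref{h.coeff} holds, and
\[
\calB=\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix}
\]
is a bounded operator on $\calH=L^2(\Omega)\times L^2(\Gamma)$ which is \emph{real}, that is, it maps real functions to real functions.
\end{hyp}

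Define $\fra[u,v]\coloneqq\frq[u,v]-\langle\calB u,v\rangle$ on $D(\fra)\coloneqq V$. Let $\calA$ be the associated operator on $\calH$, so that $\calA u=f$ if and only if $u\in V$ and $\fra[u,v]=\langle f,v\rangle$ for all $v\in V$.

\begin{thm}\label{t.generate}
Assume Hypothesis~\ref{h.main}. Then $\fra$ is densely defined, closed and sectorial, $\calA$ has compact resolvent, and $-\calA$ generates a real, analytic, strongly continuous semigroup $\calT$ on $\calH$.
\end{thm}

\begin{proof}
The space $V$ contains the polynomials. These are dense in $C(\Ob)$, and hence in $\calH$, because $\mu$ is a finite Borel measure on $\Ob$. The form $\fra$ is bounded on $V\times V$, and \eqref{eq.garding} gives
\begin{equation}\label{eq.coercive}
\Re\fra[u,u]+\lambda\|u\|_2^2\ge\frac\eta2\|u\|_V^2\qquad(u\in V,\ \lambda\ge\lambda_0\coloneqq\omega+\|\calB\|).
\end{equation}
So $\fra$ is closed and sectorial, and therefore $-\calA$ generates an analytic, strongly continuous semigroup \cite[Section~1.4]{Ouhabaz}. For $\lambda\ge\lambda_0$, the resolvent $(\lambda+\calA)^{-1}$ is bounded from $\calH$ to $V$, hence compact on $\calH$. It is real because $\fra[\bar u,\bar v]=\overline{\fra[u,v]}$. By Euler's formula $\calT(t)f=\lim_{n\to\infty}(I+\frac tn\calA)^{-n}f$, so is $\calT$.
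\end{proof}

For $\calB=0$ we denote the operator by $\calA_0$ and the semigroup by $\calS$. Thus $\calA=\calA_0-\calB$, and \eqref{eq.neumann} shows that for $u,f\in\calH$
\begin{equation}\label{eq.K}
u=Kf\quad\Longleftrightarrow\quad u\in D(\calA)\ \text{ and }\ \calA_0u+\omega\one_\Omega u=f.
\end{equation}

\begin{rem}\label{r.domain}
Testing with $C_c^\infty(\Omega)$ shows that the first component of $\calA_0u$ is the distribution $Lu$. The second is then, by definition, the weak conormal derivative $\partial_\nu^Lu$. So $D(\calA)$ consists of all $u\in V$ with $Lu\in L^2(\Omega)$ and $\partial_\nu^Lu\in L^2(\Gamma)$, and $\calA u=(Lu,\partial_\nu^Lu)-\calB u$. If $\calA u\in C(\Ob)$, the second component of $\calA u$ is the boundary value of the first. This is the Wentzell--Robin condition, of which \eqref{eq.bc} is a special case.
\end{rem}

\begin{prop}\label{p.smooth}
Assume Hypothesis~\ref{h.main} and $\calB L^\infty\subset L^\infty$. Then $D(\calA^d)\subset C(\Ob)$, and $\calT(t)$ is bounded from $\calH$ to $C(\Ob)$ for every $t>0$.
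\end{prop}

\begin{proof}
Put $X_j=L^{2d/j}$ for $0\le j\le d$, so that $X_d=\calH$ and $X_0=L^\infty$. The operator $K$ is bounded from $X_j$ to $X_{j-1}$ for $j=1$ by Lemma~\ref{l.regular}, and for $j=d$ by the Sobolev embedding. By the Riesz--Thorin theorem, this holds for all $1\le j\le d$. Likewise, $\calB$ is bounded on $X_d$ and, by the closed graph theorem, on $X_0$, hence on each $X_j$. By \eqref{eq.K},
\[
u=K(\calA u+\calB u+\omega\one_\Omega u)\qquad(u\in D(\calA)).
\]
Thus $u,\calA u\in X_j$ implies $u\in KX_j$. Induction on $k$ gives $D(\calA^k)\subset KX_{d-k+1}\subset X_{d-k}$ for $1\le k\le d$. In particular, $D(\calA^d)\subset KX_1\subset C(\Ob)$. Since $\calT$ is analytic, $\calT(t)\calH\subset D(\calA^d)$, and boundedness follows from the closed graph theorem.
\end{proof}

\section{Positive and Markovian semigroups}

The semigroup $\calT$ is \emph{positive} if $f\ge0$ implies $\calT(t)f\ge0$ for all $t\ge0$. A positive semigroup is \emph{sub-Markovian} if $\calT(t)\one\le\one$, and \emph{Markovian} if $\calT(t)\one=\one$, for all $t\ge0$. A real, bounded operator $B$ on an $L^2$-space satisfies the \emph{positive minimum principle} if $\langle Bf,g\rangle\ge0$ for all $f,g\ge0$ with $\langle f,g\rangle=0$.

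The following comparison with supersolutions is used here and in the next section.

\begin{lem}\label{l.super}
Let $\calT$ be positive, let $h\in D(\calA)$ be real, and let $\gamma\in\R$. Then $\calT(t)h\le e^{\gamma t}h$ for all $t\ge0$ if and only if $(\gamma+\calA)h\ge0$. The same is true with equality in both places.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq.ftc}
h-e^{-\gamma t}\calT(t)h=\int_0^te^{-\gamma s}\calT(s)(\gamma+\calA)h\dd s.
\end{equation}
This gives the ``if'' part. For the converse, divide by $t$ and let $t\to0$.
\end{proof}

\begin{thm}\label{t.positive}
Assume Hypothesis~\ref{h.main}. In {\upshape(b)} and {\upshape(c)}, let also $c\in W^{1,\infty}(\Omega;\R^d)$, and let $\nu$ be the outer unit normal.
\begin{enumerate}[\upshape(a)]
\item $\calT$ is positive if and only if $B_{12}$ and $B_{21}$ are positive and $B_{11}$ and $B_{22}$ satisfy the positive minimum principle.
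\item $\calT$ is sub-Markovian if and only if it is positive and
\begin{equation}\label{eq.markov}
\Div c+B_{11}\one_\Omega+B_{12}\one_\Gamma\le0,\qquad B_{21}\one_\Omega+B_{22}\one_\Gamma\le c\cdot\nu.
\end{equation}
\item $\calT$ is Markovian if and only if it is positive and both relations in \eqref{eq.markov} are equalities.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Splitting $f$ and $g$ into their parts on $\Omega$ and on $\Gamma$, we see that the four conditions say precisely that $\calB$ satisfies the positive minimum principle. This is equivalent to $\langle\calB u^+,u^-\rangle\ge0$ for all real $u\in\calH$ or, by density, for all real $u\in V$. For such $u$ we have $\frq[u^+,u^-]=0$. It therefore remains to show that $\calT$ is positive if and only if
\begin{equation}\label{eq.bd}
\fra[u^+,u^-]\le0\qquad\text{for all real }u\in V.
\end{equation}

Assume \eqref{eq.bd}, and let $u=(\lambda+\calA)^{-1}f$ with $f\ge0$ and $\lambda\ge\lambda_0$. By \eqref{eq.coercive},
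\[
0\le\langle f,u^-\rangle=\fra[u^+,u^-]-\fra[u^-,u^-]-\lambda\|u^-\|_2^2\le-\frac\eta2\|u^-\|_V^2.
\]
So $u\ge0$, and $\calT$ is positive by Euler's formula.

Conversely, let $\calT$ be positive and $u\in V$ be real. For large $\lambda$, the function $w_\lambda=\lambda(\lambda+\calA)^{-1}u^+$ is positive and satisfies $\fra[w_\lambda,v]=\lambda\langle u^+-w_\lambda,v\rangle$ for $v\in V$. The choices $v=u^-$ and $v=w_\lambda-u^+$ give
\[
\fra[w_\lambda,u^-]\le0\qquad\text{and}\qquad\fra[w_\lambda,w_\lambda]\le\fra[w_\lambda,u^+].
\]
As $\lambda\to\infty$, we have $w_\lambda\to u^+$ in $\calH$. By the second inequality and \eqref{eq.coercive}, $w_\lambda$ stays bounded in $V$, so it converges weakly in $V$. The first inequality now yields \eqref{eq.bd}.\smallskip

(b), (c) By the divergence theorem, $\frq[\one,v]=-\int_\Omega(\Div c)\bar v\dd x+\int_\Gamma(c\cdot\nu)\bar v\dd\sigma$. Hence $\one\in D(\calA)$ and
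\begin{equation}\label{eq.Aone}
\calA\one=(-\Div c,\ c\cdot\nu)-\calB\one.
\end{equation}
So \eqref{eq.markov} means $\calA\one\ge0$, and both claims are Lemma~\ref{l.super} with $h=\one$ and $\gamma=0$.
\end{proof}

\section{The semigroup on continuous functions}

We use the terminology of \cite{KMP}.

\begin{defn}
A semigroup of bounded operators $T(t)$ on $L^\infty$ is a \emph{weak$^*$-semigroup} if each $T(t)$ is the adjoint of an operator on $L^1$ and all orbits are weak$^*$-continuous. It is a \emph{strong Feller semigroup with respect to $C(\Ob)$} if, in addition, $T(t)L^\infty\subset C(\Ob)$ for $t>0$, and $\|T(t)f-f\|_\infty\to0$ as $t\to0$ for every $f\in C(\Ob)$.
\end{defn}

Note that for $0\le h\in\calH$ the set $\{f: |f|\le h\}$ is closed and convex in $\calH$. Pointwise bounds therefore carry over to limits and integrals taken in $\calH$.

\begin{lem}\label{l.bound}
Assume Hypothesis~\ref{h.main} and $\calB L^\infty\subset L^\infty$. Then there is $\kappa\ge0$ such that $\|\calT(t)f\|_\infty\le3e^{\kappa t}\|f\|_\infty$ for all $f\in L^\infty$ and $t\ge0$.
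\end{lem}

\begin{proof}
Approximating $\one$ by Lemma~\ref{l.dense} and taking the real part, we find $h\in K(L^\infty)$ with $\frac12\le h\le\frac32$. By \eqref{eq.K}, $\calA_0h$ is bounded, so $(\gamma+\calA_0)h\ge0$ for $\gamma=2\|\calA_0h\|_\infty$. The semigroup $\calS$ is positive by Theorem~\ref{t.positive}(a), and Lemma~\ref{l.super} gives $\calS(t)h\le e^{\gamma t}h$. With $\beta=3\|\calB\|_{L^\infty\to L^\infty}$, we thus have
\[
|f|\le h\quad\Longrightarrow\quad|\calS(t)f|\le e^{\gamma t}h\quad\text{and}\quad|\calB f|\le\beta h.
\]
Since $-\calA=-\calA_0+\calB$, the semigroup $\calT$ is given on $\calH$ by the Dyson--Phillips series \cite[Theorem~III.1.10]{EN}:
\[
\calT(t)=\sum_{n=0}^\infty\calS_n(t),\qquad\calS_0=\calS,\qquad\calS_{n+1}(t)f=\int_0^t\calS(t-s)\calB\calS_n(s)f\dd s.
\]
If $|f|\le h$, induction gives $|\calS_n(t)f|\le e^{\gamma t}\frac{(\beta t)^n}{n!}h$, and so $|\calT(t)f|\le e^{(\gamma+\beta)t}h$. As $\frac12\le h\le\frac32$, the claim holds with $\kappa=\gamma+\beta$.
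\end{proof}

\begin{thm}\label{t.continuous}
Assume Hypothesis~\ref{h.main} and $\calB L^\infty\subset L^\infty$. Then the restriction of $\calT$ to $L^\infty$ is a strong Feller semigroup with respect to $C(\Ob)$. In particular, $\calT$ restricts to a strongly continuous semigroup on $C(\Ob)$, and its generator is the part of $-\calA$ in $C(\Ob)$.
\end{thm}

\begin{proof}
Proposition~\ref{p.smooth} shows that $\calT(t)L^\infty\subset C(\Ob)$ for $t>0$. If $u\in K(L^\infty)$, then $\calA u=\calA_0u-\calB u$ is bounded by \eqref{eq.K}. The identity
\begin{equation}\label{eq.orbit}
\calT(t)u-u=-\int_0^t\calT(s)\calA u\dd s
\end{equation}
and Lemma~\ref{l.bound} give $\|\calT(t)u-u\|_\infty\le3te^{\kappa t}\|\calA u\|_\infty\to0$ as $t\to0$. By Lemmas~\ref{l.dense} and~\ref{l.bound}, the convergence extends to all $u\in C(\Ob)$.

Next we identify the generator. If $u\in D(\calA)$ and $u,\calA u\in C(\Ob)$, then \eqref{eq.orbit} shows that $t^{-1}(\calT(t)u-u)\to-\calA u$ uniformly. Conversely, if this quotient converges uniformly for some $u\in C(\Ob)$, it converges in $\calH$, so $u\in D(\calA)$ and $\calA u\in C(\Ob)$.

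Finally, let $\calT(t)'$ be the transpose of $\calT(t)$ on $\calH$ with respect to the pairing $\int fg\dd\mu$. Lemma~\ref{l.bound} gives $\|\calT(t)'g\|_1\le3e^{\kappa t}\|g\|_1$ for $g\in\calH$. So $\calT(t)'$ extends to an operator on $L^1$ whose adjoint is $\calT(t)|_{L^\infty}$. For $f\in L^\infty$, the map $t\mapsto\int g\,\calT(t)f\dd\mu$ is continuous if $g\in\calH$. By density and Lemma~\ref{l.bound}, it is continuous for all $g\in L^1$.
\end{proof}

\begin{rem}
In \cite[Theorem~5.3]{KMP} it is assumed in addition that $c\in W^{1,\infty}(\Omega;\R^d)$. In that case one can take $h=\one$ in the proof of Lemma~\ref{l.bound}, and the constant $3$ becomes $1$. In general, choosing $h$ close to $\one$ replaces $3$ by any number greater than $1$, at the cost of a larger $\kappa$. The value $1$ cannot always be attained, by \cite[Example~4.4]{Nittka}.
\end{rem}

\section{An eventually positive semigroup}

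We finish with a direct proof of \cite[Theorem~7.5]{KMP}, in the uniform version of \cite[Remark~7.6(ii)]{KMP}. Smoothing on both sides of the semigroup is the idea of Daners and Gl\"uck \cite{DG}.

\begin{thm}\label{t.eventual}
Assume Hypothesis~\ref{h.main}, and let $\Omega$ be connected. Suppose that $b=c\in W^{1,\infty}(\Omega;\R^d)$ with $\Div c=0$ and $c\cdot\nu=0$. Suppose also that $\calB$ is dissipative, satisfies $\calB\one=0$, and is bounded for the norms of $L^1$ and $L^\infty$. Then there are $\delta,t_0>0$ such that $\calT(t)f\ge\delta\|f\|_1\one$ for all $t\ge t_0$ and $0\le f\in\calH$.
\end{thm}

\begin{proof}
The first order terms contribute $\int_\Omega c\cdot\nabla|u|^2\dd x=0$ to $\Re\frq[u,u]$, so
\[
\Re\fra[u,u]\ge\eta\int_\Omega|\nabla u|^2\dd x\qquad(u\in V).
\]
Thus $\calT(t)$ is a contraction on $\calH$. It fixes $\one$ by \eqref{eq.Aone}, and hence so does its adjoint. Consequently $\calT(t)P=P\calT(t)=P$, where $Pf=\mu(\Ob)^{-1}(\int f\dd\mu)\one$. By Poincar\'e's inequality, there is $\eps>0$ with $\Re\fra[u,u]\ge\eps\|u\|_2^2$ on $V\cap\ker P$. Differentiating $\|\calT(t)(f-Pf)\|_2^2$, we obtain $\|\calT(t)-P\|_{\calH\to\calH}\le e^{-\eps t}$.

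The adjoint semigroup belongs to the data $(a^{\mathsf T},c,b,\calB^*)$ in place of $(a,b,c,\calB)$, and $\calB^*L^\infty\subset L^\infty$. By Proposition~\ref{p.smooth}, both $\calT(1)$ and $\calT(1)^*$ are bounded from $\calH$ to $L^\infty$. The latter means that $\|\calT(1)f\|_2\le C\|f\|_1$. For $t\ge2$ we have $\calT(t)-P=\calT(1)(\calT(t-2)-P)\calT(1)$, and so
\[
\|\calT(t)f-Pf\|_\infty\le C'e^{-\eps t}\|f\|_1.
\]
If $f\ge0$, then $\calT(t)f$ is real and $Pf=\mu(\Ob)^{-1}\|f\|_1\one$. The claim follows with $\delta=\frac12\mu(\Ob)^{-1}$.
\end{proof}

\end{document}
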